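\documentclass[leqno,twoside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fractional diffusion with arbitrary growth in the gradient]
{Quasilinear equations with fractional diffusion: existence for every power of the gradient}
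\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the non-negative finite measures $\mu$ for which the problem
\[
(-\Delta)^s u+|\nabla u|^p=\mu \ \text{ in }\Omega,\qquad u=0\ \text{ in }\RN\setminus\Omega,\qquad s\in(1/2,1),
\]
has a distributional solution in $W^{1,p}_0(\Omega)$. For every $p>1$, they are the measures that vanish on the sets of zero Bessel capacity $\Capa_{2s-1,p'}$. In particular, there is a solution for every $p>1$ and every non-negative $f\in L^1(\Omega)$, which was known for $p<2s$. For $N\ge 2$, the exponent $2s$ turns out to be the threshold for uniqueness. If $p<2s$, a sufficiently integrable datum has exactly one non-negative solution. If $p\ge 2s$, every non-zero datum for which the problem is solvable has a continuum of non-negative solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Dirichlet problem
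\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
(-\Delta)^s u+|\nabla u|^p&=&\mu&\text{ in }\Omega,\\
u&=&0&\text{ in }\RN\setminus\Omega,
\end{array}\right.
\end{equation}
where $s\in(1/2,1)$, $p>1$, $\Omega\subset\RN$ is a bounded $\mathcal C^2$ domain, $N\ge1$, and $\mu$ is a non-negative finite measure on $\Omega$. It is a stationary Hamilton--Jacobi equation with non-local viscosity, in which the gradient term acts as an absorption. We set
\[
p'=\frac p{p-1},\qquad p_*=\frac{N}{N-2s+1},\qquad p_0=\max\{2s,p_*\}.
\]
Thus $p_0=2s$ if $N\ge2$, and $p_0=p_*$ if $N=1$. We call $\mu$ \emph{diffuse} if it vanishes on every Borel set of zero Bessel capacity $\Capa_{2s-1,p'}$. Every non-negative $f\in L^1(\Omega)$ is diffuse. The main result is the following.

\begin{theorem}\label{main}
Let $p>1$. Problem \eqref{P} has a solution $u\in W^{1,p}_0(\Omega)$ if and only if $\mu$ is diffuse. In that case it has a solution such that $u\ge0$ and $\int_\Omega|\nabla u|^p\,dx\le\mu(\Omega)$.
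\end{theorem}

For a diffuse $\mu\neq0$, the set of solutions depends on $p$ as follows.
\begin{itemize}
\item If $p<p_0$, there is a maximal solution, and it is non-negative (Theorem \ref{sub}).
\item If $p<p_0$ and $\mu=f\in L^m(\Omega)$ with $m\ge 1$, $m>\frac{N}{(2s-1)p'}$, there is no other non-negative solution (Theorem \ref{uniq}).
\item If $p\ge p_0$, there is a continuum of non-negative solutions, and some of them have arbitrarily small $L^1$ norm (Theorem \ref{mult}).
\end{itemize}

In the local case $s=1$, truncation methods give existence for $L^1$ data when $p\le2$; see \cite{BGO} and its references. Lions \cite{L} treated Lipschitz data for all $p$. For measures, a necessary capacitary condition and some sufficient conditions are given in \cite{BGV}. For $p>2$, distributional solutions are known not to be unique \cite[Remark 3.2]{DP}.

In the non-local case, Chen and V\'eron \cite{CV} solved \eqref{P} for all $\mu$ when $p<p_*$. The closest work to this one is by Abdellaoui, Ochoa and Peral \cite{AOP}. Their main theorem gives a maximal solution for $p<2s$ and $0\le f\in L^1(\Omega)$. For $2s\le p<\frac s{1-s}$ they obtain a solution when $f$ is small in $L^m(\Omega)$, $m>\frac{N}{(2s-1)p'}$. They also use capacities to exclude Dirac masses when $p>p_*$. They leave open the case $p=2s$ with $L^1$ data, the case $p>2s$, the removal of the smallness condition, and uniqueness. Theorem \ref{main} settles the existence of distributional solutions in all these cases. For measure data it appears to be new also when $p_*\le p<2s$.

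The capacity $\Capa_{2s-1,p'}$ occurs in the work of de Borb\'on and Ochoa \cite{dBO} on the equation with a gradient \emph{source}, and the easy necessity part of Theorem \ref{main} follows their argument. Gradient bounds for viscosity solutions with regular data and arbitrary $p$ can be found in \cite{BLT,BQT,CLLT}.

\begin{remark}\label{conflict}
Theorem \ref{main} contradicts the non-existence theorem at the end of Section 2 of \cite{AOP}, stated for bounded data and $p>\frac{2s-1}{1-s}N+1$. The proof given there uses that $B=|\nabla u|^{p-2}\nabla u$ belongs to $L^q(\Omega)$ for some $q>\frac N{2s-1}$. However, $u\in W^{1,p}_0(\Omega)$ only gives $B\in L^{p'}(\Omega)$, and $p'>\frac N{2s-1}$ is equivalent to $p<p_*$. The corollary and the conjecture that follow that theorem fail as well; see Remark \ref{smooth}.
\end{remark}

For $p<p_0$ we prove compactness of the usual approximations. For $p\ge p_0$ we show instead that solutions are generic, in the sense of Baire, in a space of subsolutions. The key point is that for $p\ge p_0$ there are compact sets which have positive $H^s$ capacity and zero capacity $\Capa_{2s-1,p'}$. A penalization carried by such a set keeps the solution close to a given subsolution, and yet it leaves no trace in the limit equation. The solutions obtained in this way are distributional; we do not claim that they are maximal or viscosity solutions.

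Baire's theorem is a familiar tool for differential inclusions \cite{DM,DS}. The approximation of a zero order term by thin sets goes back to \cite{CM}, and the approximation of a diffuse measure from below by better ones is as in \cite{BP}. We also use a potential inequality of Maz'ya--Verbitsky type \cite{MV}, in the spirit of \cite{HMV}.

Section \ref{prelim} collects the linear and potential theoretic tools and ends with the necessary condition. Section \ref{exis} contains the existence proofs, and Section \ref{um} treats uniqueness and multiplicity. The last section lists some questions that remain open.

\subsection{Basic notation}
We write $\sigma=2s-1\in(0,1)$, $\delta(x)=\dist(x,\RN\setminus\Omega)$, and
\[
Lu(x)=(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\!\int_{\RN}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad \A(u)=Lu+|\nabla u|^p .
\]
The constant is chosen so that $L$ has symbol $|\xi|^{2s}$. Any other choice reduces to this one after multiplying $u$ and $\mu$ by constants. For $u\in L^1+L^\infty$, $Lu$ is understood as a distribution. Functions and measures on $\Omega$ are extended by zero. Unless a domain is indicated, integrals and norms are taken over $\RN$, and $\|\nu\|_\M$ is the total variation of $\nu$. The H\"older spaces of bounded functions on $\RN$ are denoted by $\mathcal C^a_b$, and $\mathcal C_b^\infty$ is their intersection.

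\section{Preliminaries and technical tools}\label{prelim}

\begin{definition}\label{defsol}
A solution of \eqref{P} is a function $u\in W^{1,p}_0(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega uL\phi\,dx+\int_\Omega|\nabla u|^p\phi\,dx=\int_\Omega\phi\,d\mu\qquad\text{for all }\phi\in\mathcal C^\infty_c(\Omega).
\end{equation}
\end{definition}

Let $G$ be the Green function of $L$ in $\Omega$. For a finite signed measure $\nu$ on $\Omega$, let $\G[\nu]=\int_\Omega G(\cdot,y)\,d\nu(y)\in L^1(\Omega)$. The Green--Poisson representation of test functions (see \cite{BJ2,ChS}) gives
\begin{equation}\label{poisson}
L\G[\nu]=\nu-\mathbb P[\nu]\quad\text{in }\RN,
\end{equation}
where $\mathbb P[\nu]\in L^1(\RN)$ is the integral of the Poisson kernel against $\nu$. It vanishes in $\Omega$ and satisfies $\|\mathbb P[\nu]\|_1\le\|\nu\|_\M$. If $N\ge2$, we also have $0\le G(x,y)\le C|x-y|^{2s-N}$.

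\begin{lemma}\label{green}
A function $u\in W^{1,p}_0(\Omega)$ solves \eqref{P} if and only if $u=\G[\mu-|\nabla u|^p]$.
\end{lemma}

\begin{proof}
One implication follows from \eqref{poisson}. Conversely, let $u$ be a solution and $\nu=\mu-|\nabla u|^p$. Take $\psi\in\mathcal C_c^\infty(\Omega)$ and $\phi=\G[\psi]$. Then $\phi$ is smooth in $\Omega$, and $\phi\in\mathcal C^s_b$ by \cite[Proposition 1.1]{RS}. In particular $|\phi|\le C\delta^s$. Choose $\zeta_\e\in\mathcal C_c^\infty(\Omega)$ with $0\le\zeta_\e\le1$, $\zeta_\e=1$ on $\{\delta\ge\e\}$ and $|D^j\zeta_\e|\le C\e^{-j}$ for $j=1,2$. In $\Omega$ we have $L(\zeta_\e\phi)=\zeta_\e\psi+E_\e$, where
\[
E_\e(x)=\phi(x)L\zeta_\e(x)-c_{N,s}\int\frac{(\phi(x)-\phi(y))(\zeta_\e(x)-\zeta_\e(y))}{|x-y|^{N+2s}}\,dy .
\]
On $B_{\delta(x)/2}(x)$ we have $|D^j\zeta_\e|\le C\delta(x)^{-j}$, uniformly in $\e$. Splitting the integrals at $|x-y|=\delta(x)/2$ gives $|E_\e|\le C\delta^{-s}$. For fixed $x\in\Omega$ and small $\e$,
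\[
E_\e(x)=c_{N,s}\int_\Omega\frac{\phi(y)(1-\zeta_\e(y))}{|x-y|^{N+2s}}\,dy\longrightarrow0 .
\]
By Hardy's inequality, $u\delta^{-s}\in L^1(\Omega)$. We test \eqref{weak} with $\zeta_\e\phi$ and use dominated convergence to get $\int u\psi=\int\phi\,d\nu=\int\G[\nu]\psi$.
\end{proof}

By the linear theory of \cite{CV1}, it follows that \eqref{weak} holds for the larger class $\mathbb X_s(\Omega)$ of test functions used in \cite{AOP,CV}. So our solutions are solutions in the sense of those papers.

\subsection{Kernels, Kato's inequality and comparison}
The kernel $h_t$ of $e^{-tL}$ is a smooth probability density which satisfies (see \cite{BG,BJ1})
\begin{equation}\label{heat}
h_t(x)\asymp\frac{t}{(t^{1/2s}+|x|)^{N+2s}},\qquad|\nabla h_t|\le Ct^{-1/2s}h_t .
\end{equation}
For integers $j,J\ge0$ we put $t_j=4^{-sj}$ and
\[
\kappa_j=h_{t_j},\qquad\chi_j=2^{jN}\one_{B_{2^{-j}}(0)},\qquad\Gamma_J=\int_0^{t_J}h_t\,dt,\qquad I_J=\sum_{j\ge J}2^{-\sigma j}\kappa_j .
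\]
By \eqref{heat} and the semigroup law, $\chi_j\le C\kappa_j$ and $\kappa_i*\kappa_j\asymp\kappa_{\min\{i,j\}}$. Moreover, with constants depending only on $N$ and $s$,
\begin{gather}
L\Gamma_J=\delta_0-\kappa_J,\qquad\Gamma_J\asymp\sum_{j\ge J}t_j\kappa_j,\qquad\Gamma_J+|\nabla\Gamma_J|\le C_0I_J,\label{k1}\\
\mathcal K*\kappa_j\le C\mathcal K\qquad\text{for }\mathcal K\in\{\kappa_J,\Gamma_J,I_J\}\text{ and }j\ge J,\label{k2}\\
\kappa_j\le C\sum_{i=J}^j4^{-s(j-i)}\chi_i+C4^{-s(j-J)}\kappa_J\qquad\text{for }j\ge J.\label{k3}
\end{gather}
Here $\delta_0$ is the Dirac mass. For \eqref{k2}, convolve the series term by term and sum the geometric tail. For \eqref{k3}, use \eqref{heat} on each dyadic annulus. Since $\|\kappa_j\|_q=C2^{jN/q'}$, we also have $\Gamma_0\in W^{1,q}(\RN)$ for $1\le q<p_*$.

Let $\mathcal Y$ be the space of all $w\in L^1(\RN)$ which vanish outside $\Omega$ and for which $Lw$ is a finite measure on $\RN$. By \eqref{poisson}, $\G[\nu]\in\mathcal Y$ and $\|L\G[\nu]\|_\M\le2\|\nu\|_\M$.

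\begin{lemma}\label{linear}
\
\begin{enumerate}[\rm(a)]
\item If $1\le q<p_*$, then $\|w\|_{W^{1,q}(\RN)}\le C\|Lw\|_\M$ for $w\in\mathcal Y$. The set $\{w\in\mathcal Y:\|Lw\|_\M\le1\}$ is relatively compact in $W^{1,q}(\RN)$.
\item Let $w\in L^1$ vanish outside $\Omega$, and suppose that $Lw\le\nu$ in $\RN$ for a finite signed measure $\nu$. Then $\nu(\RN)\ge0$, $w\in\mathcal Y$ and $\|Lw\|_\M\le2\|\nu\|_\M$.
\item Let $w\in L^1+L^\infty$ satisfy $Lw\le\nu+g$ in $\RN$, where $\nu\ge0$ is a finite measure and $g\in L^1$. Then $Lw_+\le\nu+g\one_{\{w>0\}}$ in $\RN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{k1}, $w=\kappa_0*w+\Gamma_0*Lw$. Integrating the absolute value over $\Omega$ gives
\[
\|w\|_1\le\Big(\int_{\Omega-\Omega}\kappa_0\Big)\|w\|_1+\|Lw\|_\M .
\]
The integral of $\kappa_0$ is less than one, so $\|w\|_1\le C\|Lw\|_\M$. As $\kappa_0,\Gamma_0\in W^{1,q}(\RN)$, both claims follow from Young's inequality and the Kolmogorov--Riesz theorem.

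(b) The distribution $\nu-Lw$ is a non-negative Radon measure. Let $\zeta$ be a cut-off function equal to one near the origin. Since $\int wL(\zeta(\cdot/R))=O(R^{-2s})$, this measure has total mass $\nu(\RN)$.

(c) Let $\Phi$ be smooth and convex, with $0\le\Phi'\le1$ and $\Phi=0$ on $(-\infty,0]$. The mollifications of $w,\nu,g$ satisfy
\[
L\Phi(w_\e)\le\Phi'(w_\e)Lw_\e\le\nu_\e+\Phi'(w_\e)g_\e .
\]
Let $\e\to0$, and then let $\Phi'\uparrow\one_{(0,\infty)}$.
\end{proof}

Part (c) is Kato's inequality. Together with \eqref{poisson}, it shows that if $w=\G[\tilde\nu]$ with $\tilde\nu\le\nu+g$ in $\Omega$, and $\nu,g$ are as in (c), then
\begin{equation}\label{kato}
L(w-k)_+\le\nu+g\one_{\{w>k\}}\quad\text{in }\RN,\qquad k\ge0 .
\end{equation}

\begin{lemma}[Comparison]\label{comp}
Let $w=\G[\nu]$, where $\nu\le b|\nabla w|$ in $\Omega$ for a constant $b\ge0$. Then $w\le0$.
\end{lemma}

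\begin{proof}
Suppose that $S=\operatorname{ess\,sup}w\in(0,\infty]$, and let $w_k=(w-k)_+$ for $0<k<S$. By \eqref{kato}, $Lw_k\le b|\nabla w_k|$. For $q\in(1,p_*)$, Lemma \ref{linear} gives
\[
0<\|\nabla w_k\|_q\le C\|\nabla w_k\|_1\le C\,|\{k<w<S\}|^{1/q'}\|\nabla w_k\|_q .
\]
This is impossible as $k\uparrow S$.
\end{proof}

\subsection{Capacities and Wolff potentials}
We denote by $H^{\alpha,q}$ the Bessel potential space on $\RN$ and by $\Capa_{\alpha,q}$ its capacity. For compact $K$,
\[
\Capa_{\alpha,q}(K)=\inf\{\|\varphi\|^q_{H^{\alpha,q}}:\varphi\in\mathcal C_c^\infty(\RN),\ \varphi\ge1\text{ on }K\}.
\]
To a finite measure $\omega\ge0$ we associate
\[
a_j(x)=2^{-\sigma p'j}\chi_j*\omega(x)=2^{j(N-\sigma p')}\omega(B_{2^{-j}}(x))
\]
and
\[
W_J\omega=\sum_{j\ge J}a_j^{p-1},\qquad\Lambda_J(\omega)=\sup_{\RN}W_J\omega .
\]
Thus $W_0\omega$ is the dyadic form of the Wolff potential \cite{HW} associated with $\Capa_{\sigma,p'}$. We need the following classical facts. They can be found in \cite{AH}; see Sections 3.3, 6.3, 2.2 and 5.3 there, respectively.

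\begin{theorem}\label{AH}
Let $\alpha>0$, $1<q<\infty$, and let $K$ be compact.
\begin{enumerate}[\rm(a)]
\item If $\Capa_{\alpha,q}(K)=0$ and $O\supset K$ is open, there are $\varphi_n\in\mathcal C_c^\infty(O)$ with $0\le\varphi_n\le1$, $\varphi_n=1$ on $K$ and $\varphi_n\to0$ in $H^{\alpha,q}$.
\item For every finite $\omega\ge0$, the set $\{W_0\omega=\infty\}$ has zero capacity $\Capa_{\sigma,p'}$.
\item If $\Capa_{s,2}(K)>0$, then $K$ carries a probability measure which belongs to $H^{-s}(\RN)$.
\item Let $0<2\ell_{k+1}<\ell_k$, and let $E\subset\RN$ be the product Cantor set whose $k$-th generation consists of $2^{kN}$ cubes of side $\ell_k$. If $\alpha q<N$, then $\Capa_{\alpha,q}(E)>0$ if and only if $\sum_k(2^{-kN}\ell_k^{\alpha q-N})^{q'-1}<\infty$.
\end{enumerate}
\end{theorem}

\begin{definition}
A finite measure $\omega\ge0$ is called tame if $\Lambda_J(\omega)\to0$ as $J\to\infty$.
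\end{definition}

A tame measure has $\Lambda_0(\omega)<\infty$, because each $a_j$ is bounded. If $p<p_*$, then $\sigma p'>N$ and all finite measures are tame. By H\"older's inequality, $0\le f\in L^m(\Omega)$ is tame if $m\ge1$ and $m>N/(\sigma p')$.

\begin{lemma}\label{approx}
If $\mu$ is diffuse, there are tame measures $\mu_1\le\mu_2\le\dots\le\mu$, with compact support in $\Omega$, such that $\|\mu-\mu_i\|_\M\to0$.
\end{lemma}

\begin{proof}
By Theorem \ref{AH}(b), $W_J\mu\to0$ $\mu$-a.e. Egorov's theorem gives increasing compact sets $K_i\subset\Omega$ with $\mu(\Omega\setminus K_i)\to0$, on each of which the convergence is uniform. Let $\mu_i$ be the restriction of $\mu$ to $K_i$. If $x'$ is a point of $K_i$ nearest to $x$, then $B_r(x)\cap K_i\subset B_{2r}(x')$ for all $r$. Hence $W_J\mu_i(x)\le CW_{J-1}\mu(x')$, and $\mu_i$ is tame.
\end{proof}

We shall twice use the elementary inequality
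\begin{equation}\label{hardy}
\Big(\sum_{i\le j}2^{-\gamma(j-i)}b_i\Big)^{p-1}\le C\sum_{i\le j}2^{-\bar\gamma(j-i)}b_i^{p-1},\qquad\bar\gamma=\gamma\min\{1,p-1\},
\end{equation}
valid for $\gamma>0$ and $b_i\ge0$. It follows from subadditivity if $p\le2$, and from Jensen's inequality if $p>2$. The next lemma is a localized variant of an inequality in \cite{MV}.

\begin{lemma}\label{MV}
Let $J\ge1$ and $\mathcal K\in\{\kappa_J,\Gamma_J,I_J\}$. Then, with $C=C(N,s,p)$,
\[
\mathcal K*(I_J*\omega)^p\le C\Lambda_{J-1}(\omega)\,\mathcal K*\omega,\qquad\int(I_J*\omega)^p\,dx\le C\Lambda_{J-1}(\omega)\|\omega\|_\M .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_{J-1}(\omega)$, $\beta=\sigma/(p-1)$ and $e_j=2^{-\sigma j}\chi_j*\omega=2^{\beta j}a_j$. Since $2s>\sigma>0$, \eqref{k3} gives
\[
I_J*\omega\le C\sum_{j\ge J}e_j+C2^{-\sigma J}\kappa_J*\omega .
\]
As $\kappa_J\le C\kappa_J*\chi_J$, we have $2^{-\sigma p'J}\kappa_J*\omega\le C\|a_J\|_\infty$. Therefore
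\[
(2^{-\sigma J}\kappa_J*\omega)^p\le C\Lambda\,\kappa_J*\omega .
\]
For the sum, the mean value theorem yields
\[
\Big(\sum_{j\ge J}e_j(y)\Big)^p\le p\sum_{j\ge J}e_j(y)\Big(\sum_{i=J}^je_i(y)\Big)^{p-1}.
\]
If $|z-y|<2^{-j}$ and $i\le j$, then $a_i(y)\le Ca_{i-1}(z)$. Hence
\[
\sum_{i=J}^je_i(y)\le C2^{\beta j}A_j(z),\qquad\text{where }A_j=\sum_{i=J}^j2^{-\beta(j-i)}a_{i-1}.
\]
We insert this bound under the integral that defines $e_j(y)$. Since $\beta(p-1)=\sigma$ and $\chi_j\le C\kappa_j$, we obtain
\[
(I_J*\omega)^p\le C\sum_{j\ge J}\kappa_j*(A_j^{p-1}\omega)+C\Lambda\,\kappa_J*\omega .
\]
By \eqref{hardy}, $\sum_{j\ge J}A_j^{p-1}\le C\Lambda$ everywhere. Convolving with $\mathcal K$ and using \eqref{k2} gives the first claim. Integrating gives the second.
\end{proof}

We close the section with a result that gives both non-existence and removability.

\begin{proposition}\label{nec}
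Let $O$ be open, $w\in W^{1,p}(\RN)$ and $g\in L^1(O)$. Suppose that $\nu=Lw+g$ is a non-negative Radon measure in $O$. Then $\nu(E)=0$ for every Borel set $E\subset O$ with $\Capa_{\sigma,p'}(E)=0$. In particular, \eqref{P} has no solution if $\mu$ is not diffuse.
\end{proposition}

\begin{proof}
By inner regularity we may assume that $E$ is compact. The operator $L$ is bounded from $W^{1,p}(\RN)$ to $H^{-\sigma,p}$, which is the dual of $H^{\sigma,p'}$. With $\varphi_n$ as in Theorem \ref{AH}(a),
\[
\nu(E)\le\int\varphi_n\,d\nu\le C\|w\|_{W^{1,p}}\|\varphi_n\|_{H^{\sigma,p'}}+\int_O|g|\varphi_n\,dx\longrightarrow0.\qedhere
\]
\end{proof}

\section{Existence results}\label{exis}

\subsection{The case $p<p_0$: the maximal solution}

\begin{theorem}\label{sub}
Let $1<p<p_0$ and let $\mu$ be diffuse. Then \eqref{P} has a solution $u\ge0$ with $\int|\nabla u|^p\le\mu(\Omega)$, and every solution $\hat u$ satisfies $\hat u\le u$.
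\end{theorem}

We follow the approximation scheme of \cite{AOP}, but we truncate at the potential of a tame measure instead of at a constant level. The following interpolation lemma controls these truncations.

\begin{lemma}\label{interp}
Let $1<p<2s$, let $\omega$ be tame, and let $V=k+\Gamma_0*\omega$ with $k\ge0$. For each $\e>0$ there is $C_\e$ such that every $w\in\mathcal Y$ with $|w|\le V$ can be written as $w=w'+w''$, where
\[
\|\nabla w'\|_\infty\le C_\e\|Lw\|_\M,\qquad\|\nabla w''\|_p^p\le\e\|Lw\|_\M .
\]
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the Littlewood--Paley projection to frequencies $|\xi|\sim2^j$. Put $w''=\sum_{j\ge J}\Delta_jw$ and $w'=w-w''$. Then $w'$ is the convolution of $w$ with a Schwartz function, so $\|\nabla w'\|_\infty\le C_J\|w\|_1\le C_J\|Lw\|_\M$.

The kernels of $\Delta_j$ and $t_j^{-1}L^{-1}\Delta_j$ are rescalings of fixed Schwartz functions, so they are bounded by $C\kappa_j$. Thus
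\[
|\Delta_jw|\le C\kappa_j*V,\qquad|\Delta_jw|\le Ct_j\,\kappa_j*|Lw| .
\]
Since $p-1<1$, Jensen's inequality gives $\kappa_j*(\kappa_j*V)^{p-1}\le C(\kappa_j*V)^{p-1}$. Since $1<p\le2$, the Littlewood--Paley inequality then yields
\[
\|\nabla w''\|_p^p\le C\sum_{j\ge J}2^{jp}\|\Delta_jw\|_p^p\le C\int\sum_{j\ge J}\big(2^{-\gamma j}\kappa_j*V\big)^{p-1}\,d|Lw|,
\]
where $\gamma=\frac{2s-p}{p-1}=\sigma p'-2s>0$. By \eqref{k1} and \eqref{k3},
\[
\kappa_j*\Gamma_0\le C\sum_{i=0}^jt_i\kappa_i\le C\sum_{i=0}^jt_i\chi_i+C\kappa_0 .
\]
As $t_i\chi_i*\omega=2^{\gamma i}a_i$, it follows that
\[
2^{-\gamma j}\kappa_j*V\le C2^{-\gamma j}(k+\|\omega\|_\M)+C\sum_{i=0}^j2^{-\gamma(j-i)}a_i .
\]
Take $J$ even, apply \eqref{hardy}, and separate the indices $i<J/2$ from the others. This gives
\[
\sum_{j\ge J}\big(2^{-\gamma j}\kappa_j*V\big)^{p-1}\le C2^{-\bar\gamma J/2}\big((k+\|\omega\|_\M)^{p-1}+\Lambda_0(\omega)\big)+C\Lambda_{J/2}(\omega),
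\]
and the right-hand side tends to zero as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
\textbf{Step 1: approximation.}
The function $H_n(\xi)=\min\{|\xi|^p,n\}$ is bounded and Lipschitz. By Lemma \ref{linear}(a), the map $v\mapsto\G[\mu-H_n(\nabla v)]$ is continuous on $W^{1,1}(\Omega)$ and has relatively compact range. Schauder's theorem gives
\[
u_n=\G[\mu-g_n],\qquad g_n=H_n(\nabla u_n).
\]
Lemma \ref{comp}, applied to $-u_n$, shows that $u_n\ge0$. If $\hat u$ solves \eqref{P}, then $\hat u-u_n=\G[g_n-|\nabla\hat u|^p]$ and
\[
g_n-|\nabla\hat u|^p\le H_n(\nabla u_n)-H_n(\nabla\hat u)\le C_n|\nabla(\hat u-u_n)| .
\]
So $\hat u\le u_n$, by the same lemma.

Since $g_n=0$ a.e.\ on $\{u_n=0\}$, \eqref{kato} gives $Lu_n\le\mu-g_n$ in $\RN$. By Lemma \ref{linear}(b), $\int g_n\le\mu(\Omega)$ and $\|Lu_n\|_\M\le4\mu(\Omega)$. Along a subsequence, $u_n\to u$ in $W^{1,1}(\RN)$ and $g_n\to|\nabla u|^p$ a.e. By Fatou's lemma, $\int|\nabla u|^p\le\mu(\Omega)$, and so $u\in W^{1,p}_0(\Omega)$.

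It remains to show that $\{g_n\}$ is equi-integrable. Vitali's theorem then gives $u=\G[\mu-|\nabla u|^p]$. If $p<p_*$, equi-integrability follows from the bound for $\nabla u_n$ in $L^q$ with $p<q<p_*$. So we assume that $p<2s$.

\textbf{Step 2: equi-integrability.}
Let $\omega=\mu_i$ be given by Lemma \ref{approx}, let $k>0$, and set
\[
V=k+\Gamma_0*\omega,\qquad E_n=\{u_n>V\}\subset\Omega .
\]
Then $|E_n|\le C/k$ and $LV=\omega-\kappa_0*\omega$. By Lemma \ref{linear}(c),
\[
L(u_n-V)_+\le\mu-\omega+(\kappa_0*\omega-g_n)\one_{E_n}\quad\text{in }\RN .
\]
By Lemma \ref{linear}(b), $\|L(u_n-V)_+\|_\M\le C$ and
\begin{equation}\label{tail}
\int_{E_n}g_n\,dx\le\|\mu-\mu_i\|_\M+\frac Ck,
\end{equation}
with $C$ independent of $n$, $i$ and $k$.

Fix $i$ and $k$ so that the right-hand side of \eqref{tail} is as small as we wish. The functions $z_n=\min\{u_n,V\}=u_n-(u_n-V)_+$ belong to $\mathcal Y$, and they satisfy $0\le z_n\le V$ and $\|Lz_n\|_\M\le C$. Moreover, $g_n\le|\nabla z_n|^p$ a.e.\ outside $E_n$. For every measurable $E\subset\Omega$ and every $\e>0$, Lemma \ref{interp} gives
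\[
\int_{E\setminus E_n}g_n\,dx\le C\e+CC_\e^p|E| .
\]
Together with \eqref{tail}, this proves equi-integrability.
\end{proof}

\subsection{The case $p\ge p_0$ with smooth datum}
The aim of this subsection is to approximate any smooth subsolution by solutions.

\begin{proposition}\label{flex}
Let $p\ge p_0$ and let $D$ be a bounded open set. Suppose that $v\in\mathcal C_c^\infty(D)$ and $f\in\mathcal C^\infty_b$ satisfy $\A(v)\le f$ in $\RN$. For every $\e>0$ there is $U\in W^{1,p}(\RN)$, vanishing outside $\overline D$, such that
\[
U\ge v,\qquad\|U-v\|_1\le\e,\qquad\A(U)\le f\ \text{ in }\RN,\qquad\A(U)=f\ \text{ in }D .
\]
\end{proposition}

We need three lemmas. The first is the only place where the assumption $p\ge p_0$ is used.

\begin{lemma}\label{thin}
If $p\ge p_0$, there is a probability measure $\eta_0\in H^{-s}(\RN)$ whose support is compact and has zero capacity $\Capa_{\sigma,p'}$.
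\end{lemma}

\begin{proof}
If $N=1$, take $\eta_0=\delta_0$. It belongs to $H^{-s}$ because $2s>1$, and points have zero capacity because $\sigma p'\le1$.

Let $N\ge2$, so that $\sigma p'\le2s<N$. Define $\ell_k$ by
\[
2^{-kN}\ell_k^{2s-N}=(1+k/k_0)^{-1/\sigma},\qquad k\ge0 .
\]
For large $k_0$ we have $2\ell_{k+1}<\ell_k$ for all $k$. Let $E$ be the corresponding Cantor set. Since $1/\sigma>1$, Theorem \ref{AH}(d) gives $\Capa_{s,2}(E)>0$. For $(\alpha,q)=(\sigma,p')$, the series in that criterion is
\[
\sum_k\ell_k^{2s-p}(1+k/k_0)^{-(p-1)/\sigma}.
\]
It is harmonic if $p=2s$, and its terms are unbounded if $p>2s$. So $\Capa_{\sigma,p'}(E)=0$, and Theorem \ref{AH}(c) provides $\eta_0$.
\end{proof}

The other two lemmas hold for all $p>1$. Results of this kind are known \cite{BLT,BQT}; see also \cite{CDV} for the non-local Bernstein technique. We prove the forms that we need. Fix $0<\alpha<\min\{\sigma,p-1,2-2s\}$.

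We shall use the following maximum principle. Let $c(x)\ge c_0>0$, let $b,A\ge0$ be constants, and let $w\in\mathcal C_b^{2s+\alpha}$. Then
\begin{equation}\label{mp}
Lw-b|\nabla w|+cw\le A\ \text{ in }\RN\quad\Longrightarrow\quad w\le A/c_0 .
\end{equation}
Indeed, for $\varrho(x)=(1+|x|^2)^{1/2}$ both $\nabla\varrho$ and $L\varrho$ are bounded, since $2s>1$. It suffices to evaluate the inequality at a maximum point of $w-\e\varrho$ and to let $\e\to0$.

\begin{lemma}\label{whole}
Let $c,F\in\mathcal C_b^\infty$ with $c\ge c_0>0$. Then the equation $\A(u)+cu=F$ in $\RN$ has a solution $u\in\mathcal C_b^{1+2s+\alpha}$.
\end{lemma}

\begin{proof}
Let $\lambda=\sup c$. The operator $(L+\lambda)^{-1}$ is the convolution with a positive kernel of mass $1/\lambda$. By the usual Schauder estimates, it maps $L^\infty$ into $\mathcal C_b^{1+\alpha}$, and $\mathcal C_b^a$ into $\mathcal C_b^{a+2s}$ when $a>0$ and $a,a+2s$ are not integers. With $H_n$ as before, set
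\[
Tu=(L+\lambda)^{-1}\big[F+(\lambda-c)u-H_n(\nabla u)\big].
\]
For large $R$, the map $T$ preserves the convex set
\[
\{u:\|u\|_\infty\le(\|F\|_\infty+n)/c_0,\ \|u\|_{\mathcal C_b^{1+\alpha}}\le R\}.
\]
This set is compact in $\mathcal C^1_{loc}(\RN)$, and $T$ is continuous on it by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $u$. It belongs to $\mathcal C_b^{2s+\alpha}$ and solves $Lu+H_n(\nabla u)+cu=F$.

We apply \eqref{mp} to $\pm u$ and to $u(\cdot+y)-u$. This gives
\[
c_0\|u\|_\infty\le\|F\|_\infty,\qquad c_0\|\nabla u\|_\infty\le\|\nabla F\|_\infty+\|\nabla c\|_\infty\|u\|_\infty .
\]
These bounds do not depend on $n$, so $H_n(\nabla u)=|\nabla u|^p$ if $n$ is large. Finally, if $u\in\mathcal C_b^a$ with $1<a\le2+\alpha$, then $|\nabla u|^p\in\mathcal C_b^{a-1}$. Finitely many applications of the Schauder estimates give $u\in\mathcal C_b^{1+2s+\alpha}$.
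\end{proof}

\begin{lemma}\label{bern}
Let $B$ be a ball of radius at most one, and let $0\le\lambda\le1$. Suppose that $u\in\mathcal C_b^{1+2s+\alpha}$ satisfies $\A(u)+\lambda u=F$ in $B$, and that $\|u\|_\infty+\|F\|_{W^{1,\infty}(B)}\le A$. Then
\[
|\nabla u(x)|\le C(N,s,p,A)\,\dist(x,\partial B)^{-4/(p-1)}\qquad\text{for }x\in B .
\]
\end{lemma}

\begin{proof}
Let $\gamma=4/(p-1)$ and $d=\dist(\cdot,\partial B)$, and let $x_0\in B$ maximize $d^\gamma|\nabla u|$. Put $M=|\nabla u(x_0)|$ and $r=d(x_0)/2$. We must bound $Mr^\gamma$, so we may assume that $M\ge1$. On $\overline B_r(x_0)$ we have $|\nabla u|\le2^\gamma M$. Set
\[
z=|\nabla u|^2,\qquad\psi(x)=4^{\gamma+1}M^2r^{-2}|x-x_0|^2 .
\]
Let $x_1$ maximize $z-\psi$ on $\overline B_r(x_0)$, and let $\xi=\nabla u(x_1)$. From $z(x_1)-\psi(x_1)\ge M^2$ we get
\[
|x_1-x_0|<r/2,\qquad M\le|\xi|\le2^\gamma M,\qquad|\nabla z(x_1)|=|\nabla\psi(x_1)|\le CM^2/r .
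\]

Write $L=L'+L''$, where $L'$ is the part of the integral with increments $|y|<r/2$. Set
\[
Q=c_{N,s}\int_{|y|<r/2}\frac{|\nabla u(x_1+y)-\xi|^2}{|y|^{N+2s}}\,dy=2\xi\cdot L'\nabla u(x_1)-L'z(x_1).
\]
At $x_1$ we have three estimates. By maximality, $L'z\ge L'\psi\ge-CM^2r^{-2s}$. An integration by parts in $y$ gives $|L''\nabla u|\le CMr^{-2s}+Cr^{-1-2s}$. Differentiating the equation gives
\[
\xi\cdot L\nabla u=\xi\cdot\nabla F-\lambda|\xi|^2-\frac p2|\xi|^{p-2}\xi\cdot\nabla z\le CM^{p+1}/r .
\]
Since $M\ge1$ and $r\le1$, these estimates imply $Q\le CM^{p+1}r^{-3}$.

On the other hand,
\[
L'u(x_1)=-c_{N,s}\int_0^1\!\!\int_{|y|<r/2}\frac{(\nabla u(x_1+\tau y)-\xi)\cdot y}{|y|^{N+2s}}\,dy\,d\tau .
\]
The Cauchy--Schwarz inequality and the change of variable $y\mapsto\tau y$ give $|L'u(x_1)|\le CQ^{1/2}$. Also $|L''u(x_1)|\le Cr^{-2s}$. The equation at $x_1$ now yields
\[
M^p\le|\xi|^p\le Cr^{-2s}+CQ^{1/2}\le CM^{(p+1)/2}r^{-2},
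\]
that is, $Mr^\gamma\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flex}]
Take a ball $B_R\supset\overline D$. Choose $\vartheta\in\mathcal C_b^\infty$ with $\vartheta\ge0$, $\{\vartheta=0\}=\overline D$ and $\vartheta=1$ outside $B_R$. Choose $\zeta\in\mathcal C_c^\infty(\RN)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{R+1}$. Let $\rho_n$ be standard mollifiers supported in $B_{1/n}$.

\textbf{Step 1: penalization.}
Let $\eta\ge0$ be a finite measure whose support $K$ is compact and has zero capacity $\Capa_{\sigma,p'}$. It will be chosen in Step 2. Put
\[
c_n=\frac1n+n\vartheta+\rho_n*\eta .
\]
Lemma \ref{whole} gives a solution $u_n$ of
\[
\A(u_n)+c_n(u_n-v)=f\quad\text{in }\RN .
\]
Since $\A(v)\le f$, \eqref{mp} applied to $v-u_n$ shows that $w_n=u_n-v\ge0$. Hence $\A(u_n)\le f$, and
\begin{equation}\label{wn}
Lw_n+|\nabla u_n|^p+c_nw_n=f-Lv\le C_1:=\|f-Lv\|_\infty .
\end{equation}
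In Steps 1 and 2, the constants depend neither on $n$ nor on $\eta$.

We have $\inf_{B_R}L\zeta>0$, and $c_n\ge1$ outside $B_R$. Let $A_1=C_1/\inf_{B_R}L\zeta$ and $A_2=C_1+A_1\|L\zeta\|_\infty$. Then $(L+c_n)(A_1\zeta+A_2)\ge C_1$ in $\RN$. By \eqref{mp}, $0\le w_n\le A_1+A_2$.

Now multiply \eqref{wn} by any $0\le\varphi\in\mathcal C_c^\infty(\RN)$ and integrate. Since $L\varphi\in L^1$,
\begin{equation}\label{mass}
\int\varphi|\nabla u_n|^p\,dx+\int\varphi c_nw_n\,dx\le C_\varphi .
\end{equation}
Moreover,
\[
L(w_n^2)(x)+c_{N,s}\int\frac{|w_n(x)-w_n(y)|^2}{|x-y|^{N+2s}}\,dy=2w_n(x)Lw_n(x)\le C .
\]
Integrating this against $\zeta^2$, and using again that $w_n$ is bounded, we obtain
\begin{equation}\label{Hs}
\|\zeta w_n\|_{H^s(\RN)}\le C .
\end{equation}

\textbf{Step 2: choice of $\eta$.}
Let $M>0$ and let $\eta_0$ be given by Lemma \ref{thin}. Take $0\le g\in\mathcal C_c(\RN)$ equal to $M$ on so large a ball that $\eta_0*g=M$ on $B_{R+1}$. Translations are continuous in $H^{-s}$. So $\eta_0*g=\int g(y)\,\eta_0(\cdot-y)\,dy$ is the limit in $H^{-s}$ of its Riemann sums. Let $\eta$ be one of these sums with
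\[
\|\eta-\eta_0*g\|_{H^{-s}}\le1 .
\]
Its support is a finite union of translates of $\supp\eta_0$, so it has zero capacity $\Capa_{\sigma,p'}$. By \eqref{mass} and \eqref{Hs},
\begin{equation}\label{close}
M\int_{B_R}w_n\le\int\zeta w_n\,(\rho_n*\eta_0*g)\le\int\zeta w_n\,(\rho_n*\eta)+\|\zeta w_n\|_{H^s}\le C .
\end{equation}
The constant does not depend on $M$. We fix $M$ so that $C/M\le\e$.

\textbf{Step 3: the limit.}
By \eqref{mass}, a subsequence of $u_n$ converges to some $U\ge v$, weakly in $W^{1,p}_{loc}(\RN)$ and boundedly a.e. Since $c_n\ge n\vartheta$, \eqref{mass} also gives $U=v=0$ a.e.\ outside $\overline D$. So $U\in W^{1,p}(\RN)$, and $\|U-v\|_1\le\e$ by \eqref{close}. By weak lower semicontinuity, $\A(U)\le f$ in $\RN$. Thus $\nu=f-\A(U)$ is a non-negative Radon measure.

Let $B\Subset D\setminus K$ be a small ball. For large $n$ we have $\A(u_n)+u_n/n=f+v/n$ in $B$. By Lemma \ref{bern}, $\nabla u_n$ is locally bounded in $B$, uniformly in $n$. By the equation, so is $Lu_n$. The interior estimate \cite[Proposition 2.3]{RS} then bounds $u_n$ in $\mathcal C^{1,\alpha}_{loc}(B)$. Hence $\nabla u_n\to\nabla U$ locally uniformly in $B$, and $\nu(D\setminus K)=0$.

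Finally, Proposition \ref{nec} with $w=-U$ gives $\nu(D\cap K)=0$. So $\A(U)=f$ in $D$.
\end{proof}

\begin{remark}\label{smooth}
Take $D=\Omega$, $v=0$ and $\eta=0$, and omit Step 2. For every $p>1$ and every $0\le f\in\mathcal C_b^\infty$, Steps 1 and 3 give a bounded solution of \eqref{P} in $W^{1,p}_0(\Omega)\cap\mathcal C^{1,\alpha}_{loc}(\Omega)$. So the non-existence statements discussed in Remark \ref{conflict} fail even among $\mathcal C^1(\Omega)$ functions.
\end{remark}

\subsection{The case $p\ge p_0$ with general datum}
Let $\mu\ne0$ be diffuse, and let $\mu_i\neq0$ be as in Lemma \ref{approx}. Define
\[
X_0=\big\{v\in W^{1,p}(\RN):\ v\ge0,\ \supp v\Subset\Omega,\ \A(v)\le\mu_i\text{ in }\RN\text{ for some }i\big\},
\]
and let $X$ be the closure of $X_0$ in $L^1(\RN)$. It is a convex complete metric space which contains $0$. By Lemma \ref{linear}(b), $\int|\nabla v|^p\le\mu(\Omega)$ for $v\in X_0$. Hence $X\subset W^{1,p}_0(\Omega)$, the same bound holds on $X$, and convergence in $X$ implies weak convergence in $W^{1,p}_0(\Omega)$.

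\begin{theorem}\label{super}
If $p\ge p_0$, the solutions of \eqref{P} that belong to $X$ form a dense $G_\delta$ subset of $X$.
\end{theorem}

To pass from a regularized datum back to a tame measure, we use the following corrector.

\begin{lemma}\label{corr}
Let $\omega$ be tame, $\theta\in(0,1)$ and $b>0$. For all large $J$ there is $z_J\in W^{1,p}(\RN)$ such that $0\le z_J\le\Gamma_J*\omega$ and
\[
Lz_J+b|\nabla z_J|^p\le\omega-(1-\theta)\,\kappa_J*\omega\quad\text{in }\RN .
\]
Moreover, $\|z_J\|_1+\|\nabla z_J\|_p\to0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
With $C_0$ as in \eqref{k1}, set
\[
g=b(2C_0)^p(I_J*\omega)^p,\qquad z_J=\Gamma_J*(\omega-g).
\]
By Lemma \ref{MV}, $g\in L^1$, and for large $J$ we have $\mathcal K*g\le\theta\,\mathcal K*\omega$ for $\mathcal K=\kappa_J,\Gamma_J,I_J$. Therefore $0\le z_J\le\Gamma_J*\omega\le C_0I_J*\omega$ and $|\nabla z_J|\le2C_0I_J*\omega$. The last inequality says that $b|\nabla z_J|^p\le g$. By \eqref{k1},
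\[
Lz_J+b|\nabla z_J|^p\le\omega-\kappa_J*\omega+\kappa_J*g\le\omega-(1-\theta)\,\kappa_J*\omega .
\]
Finally, $\|z_J\|_1\le t_J\|\omega\|_\M$, and $\|I_J*\omega\|_p\to0$ by Lemma \ref{MV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
For $\phi\in\mathcal C_c^\infty(\Omega)$ with $0\le\phi\le1$, consider the defect
\[
\mathcal D_\phi(u)=\int\phi\,d\mu-\int uL\phi\,dx-\int|\nabla u|^p\phi\,dx .
\]
It is upper semicontinuous on $X$. It is non-negative on $X_0$, and hence on $X$. So $\mu-\A(u)$ is a non-negative Radon measure in $\Omega$ for each $u\in X$.

We claim that the open set $\{u\in X:\mathcal D_\phi(u)<\e\}$ is dense for every such $\phi$ and every $\e>0$. This suffices. Indeed, if $\phi_n\uparrow1$ in $\Omega$, the set of solutions in $X$ is $\bigcap_n\{\mathcal D_{\phi_n}<1/n\}$, and Baire's theorem applies.

To prove the claim, let $v\in X_0$. Take $\omega=\mu_i$ with $i$ so large that $\A(v)\le\omega$ and $\|\mu-\omega\|_\M<\e$. Choose an open set $D\Subset\Omega$ containing the supports of $v$, $\omega$ and $\phi$. Choose $\psi$ with $0\le\psi\le1$, $\psi=0$ on $\overline D$ and $1-\psi\in\mathcal C_c^\infty(\Omega)$.

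Fix $\theta\in(0,1/2)$. In what follows, $J\ge1/\theta$ is large, depending on $\theta$ and on the objects just chosen. We write $t=t_J$ and $f=\kappa_J*\omega\in\mathcal C_b^\infty$. By \eqref{heat}, there is $M$, independent of $J$, such that
\begin{equation}\label{tails}
\Gamma_J*\omega\le Mt^2\ \text{ outside }D,\qquad f(x)\ge\frac{t}{M(1+|x|)^{N+2s}}\ \text{ in }\RN .
\end{equation}

\textbf{Step 1: a smooth subsolution.}
By Lemma \ref{linear}(b), $Lv$ is a finite measure. So we may convolve the inequality $\A(v)\le\omega$ with $\kappa_J$, and Jensen's inequality gives $\A(\kappa_J*v)\le f$.

Let $\Phi$ be smooth and convex, with $0\le\Phi'\le1$, $\Phi=0$ on $(-\infty,\theta]$ and $\Phi(\tau)\ge\tau-2\theta$. Set $\tilde v=\Phi(\kappa_J*v)\ge0$. Since $(\Phi')^p\le\Phi'$ and $f\ge0$,
\[
\A(\tilde v)\le\Phi'(\kappa_J*v)\,\A(\kappa_J*v)\le f .
\]
As $J\to\infty$, $\kappa_J*v$ tends to $v$ in $L^1$, and it tends to zero uniformly outside any neighborhood of $\supp v$. So for large $J$ we have $\tilde v\in\mathcal C_c^\infty(D)$ and $\|\tilde v-v\|_1\le(2|\Omega|+1)\theta$.

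\textbf{Step 2: a solution for the smooth datum.}
Proposition \ref{flex} gives $U\ge\tilde v$ in $W^{1,p}(\RN)$, vanishing outside $\overline D$, such that
\[
\A(U)\le f\ \text{ in }\RN,\qquad\A(U)=f\ \text{ in }D,\qquad\|U-\tilde v\|_1\le\theta .
\]

\textbf{Step 3: return to the datum $\omega$.}
Let $z=z_J$ be given by Lemma \ref{corr} with $b=\theta^{1-p}$. For large $J$ we have $\|z\|_1+\|\nabla z\|_p\le\theta$. Put
\[
w=(1-2\theta)U+z-Mt^2\psi,\qquad u_\theta=w_+ .
\]
We use the convexity of $|\cdot|^p$ with the weights $1-2\theta,\theta,\theta$. Since $|L\psi|+|\nabla\psi|^p\le C(1+|x|)^{-N-2s}$, we get in $\RN$
\begin{align*}
\A(w)&\le(1-2\theta)\A(U)+\big(Lz+\theta^{1-p}|\nabla z|^p\big)+C_\theta t^2(1+|x|)^{-N-2s}\\
&\le\omega-\theta f+C_\theta t^2(1+|x|)^{-N-2s}.
\end{align*}
Here $C_\theta$ depends neither on $J$ nor on $U$. By the second inequality in \eqref{tails}, $\A(w)\le\omega$ for large $J$. Lemma \ref{linear}(c), with $g=-|\nabla w|^p$, then gives $\A(u_\theta)\le\omega$ in $\RN$.

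By the first inequality in \eqref{tails}, $u_\theta=0$ where $\psi=1$. Thus $u_\theta\in X_0$. Furthermore,
\begin{equation}\label{utheta}
u_\theta=(1-2\theta)U+z\ \text{ on }\overline D,\qquad0\le u_\theta\le z\ \text{ outside }\overline D .
\end{equation}

\textbf{Step 4: the defect.}
Let $\theta\to0$, so that $J\to\infty$. Then $U\to v$ and $u_\theta\to v$ in $L^1$. Since $\A(U)=f$ in $D$,
\[
\int|\nabla U|^p\phi=\int f\phi-\int UL\phi\longrightarrow\int\phi\,d\omega-\int vL\phi .
\]
By \eqref{utheta} and $\|\nabla z\|_p\le\theta$, the integral $\int|\nabla u_\theta|^p\phi$ has the same limit. Hence
\[
\mathcal D_\phi(u_\theta)\longrightarrow\int\phi\,d(\mu-\omega)<\e .
\]
As $X_0$ is dense in $X$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Proposition \ref{nec}. If $\mu=0$, take $u=0$. For a diffuse $\mu\ne0$, apply Theorem \ref{sub} if $p<p_0$, and Theorem \ref{super} if $p\ge p_0$.
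\end{proof}

\section{Uniqueness and multiplicity of solutions}\label{um}

We now show that the change of method at $p_0$ reflects a change in the problem itself. The first proof uses the familiar device of comparing $u$ with $\theta v$; see for instance \cite{BaPo}.

\begin{theorem}\label{uniq}
Let $1<p<p_0$ and let $\mu$ be diffuse and tame. This holds in particular if $\mu=f\ge0$ belongs to $L^m(\Omega)$ with $m\ge1$ and $m>\frac N{(2s-1)p'}$. Then \eqref{P} has exactly one non-negative solution.
\end{theorem}

\begin{proof}
Let $v$ be the maximal solution and let $u\ge0$ be any solution. Fix $\theta\in(0,1)$ and set $w=\theta v-u$. It suffices to prove that $w\le0$, because letting $\theta\to1$ then gives $v\le u$.

By convexity, $|\nabla u|^p\le\theta|\nabla v|^p+b|\nabla w|^p$ with $b=(1-\theta)^{1-p}$. So, by Lemma \ref{green}, $w=\G[\nu]$ with
\[
\nu=(\theta-1)\mu+|\nabla u|^p-\theta|\nabla v|^p\le b|\nabla w|^p .
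\]
Suppose that $S=\operatorname{ess\,sup}w\in(0,\infty]$. For $0<k<S$, put $w_k=(w-k)_+$ and $y_k=\|\nabla w_k\|_p^p$. Then $y_k>0$, and $y_k\to0$ as $k\uparrow S$. By \eqref{kato} and Lemma \ref{linear}(b),
\[
\|Lw_k\|_\M\le2by_k .
\]

If $p<p_*$, Lemma \ref{linear}(a) gives $y_k\le Cy_k^p$. Otherwise $p_*\le p<2s$, which forces $N\ge2$. By \eqref{heat}, $|x|^{2s-N}\le C\Gamma_0(x)$ on bounded sets. Since $u\ge0$, it follows that
\[
0\le w_k\le v\le\G[\mu]\le\Gamma_0*(C\mu).
\]
Lemma \ref{interp}, with $\e$ small, now gives $y_k\le\frac12y_k+Cy_k^p$. In both cases $y_k$ is bounded away from zero, which is a contradiction.
\end{proof}

\begin{theorem}\label{mult}
Let $p\ge p_0$ and let $\mu\ne0$ be diffuse. Then the set of non-negative solutions of \eqref{P} has the cardinality of the continuum, and $0$ belongs to its closure in $L^1(\Omega)$. In particular, there is no minimal non-negative solution.
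\end{theorem}

\begin{proof}
The convex set $X$ contains $0$. By Theorem \ref{super} it also contains a solution, which is not zero because $\mu\ne0$. So $X$ is a complete separable metric space without isolated points. A dense $G_\delta$ subset of such a space has the cardinality of the continuum, and so does $L^1(\Omega)$. The solutions accumulate at $0$ because they are dense in $X$.
\end{proof}

\begin{remark}
If $f$ is bounded, every non-negative solution is bounded, since $0\le u\le\G[f]$. So for $N\ge2$ uniqueness fails among bounded solutions already at $p=2s$, even for $f\equiv1$. This differs from the local case $s=1$, $p=2$, where the change of unknown $e^{-u}$ gives uniqueness of bounded weak solutions. The difference comes from Lemma \ref{thin}: at $p=2s$, the capacities $\Capa_{s,2}$ and $\Capa_{2s-1,p'}$ have the same homogeneity, but for $s<1$ they have different null sets.
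\end{remark}

\section{Some open problems}

\begin{enumerate}
\item Let $p\ge p_0$ and $0\le f\in L^1(\Omega)$. We do not know whether there is a maximal solution, or whether the approximations used in the proof of Theorem \ref{sub} converge to a solution.
\item Let $p_*\le p<2s$. Is the non-negative solution unique for every diffuse measure, or at least for every $0\le f\in L^1(\Omega)$?
\item Our proofs use the polynomial tails in \eqref{heat}, and they do not cover $s=1$. Does Theorem \ref{main} hold for the Laplacian, with the capacity $\Capa_{1,p'}$, for every $p>1$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AOP} B. Abdellaoui, P. Ochoa, I. Peral, \textit{A note on quasilinear equations with fractional diffusion}. arXiv:2003.13069.

\bibitem{AH} D. R. Adams, L. I. Hedberg, \textit{Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{BP} P. Baras, M. Pierre, \textit{Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}. Ann. Inst. Fourier \textbf{34} (1984), 185--206.

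\bibitem{BLT} G. Barles, O. Ley, E. Topp, \textit{Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior}. Nonlinearity \textbf{30} (2017), 703--734.

\bibitem{BaPo} G. Barles, A. Porretta, \textit{Uniqueness for unbounded solutions to stationary viscous Hamilton--Jacobi equations}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 107--136.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, L. V\'eron, \textit{Remarks on some quasilinear equations with gradient terms and measure data}. arXiv:1211.6542.

\bibitem{BQT} A. Biswas, A. Quaas, E. Topp, \textit{Nonlocal Liouville theorems with gradient nonlinearity}. arXiv:2407.16147.

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \textit{Some theorems on stable processes}. Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

\bibitem{BGO} L. Boccardo, T. Gallou\"et, L. Orsina, \textit{Existence and nonexistence of solutions for some nonlinear elliptic equations}. J. Anal. Math. \textbf{73} (1997), 203--223.

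\bibitem{BJ1} K. Bogdan, T. Jakubowski, \textit{Estimates of heat kernel of fractional Laplacian perturbed by gradient operators}. Comm. Math. Phys. \textbf{271} (2007), 179--198.

\bibitem{BJ2} K. Bogdan, T. Jakubowski, \textit{Estimates of the Green function for the fractional Laplacian perturbed by gradient}. Potential Anal. \textbf{36} (2012), 455--481.

\bibitem{CDV} X. Cabr\'e, S. Dipierro, E. Valdinoci, \textit{The Bernstein technique for integro-differential equations}. arXiv:2010.00376.

\bibitem{CV} H. Chen, L. V\'eron, \textit{Semilinear fractional elliptic equations with gradient nonlinearity involving measures}. J. Funct. Anal. \textbf{266} (2014), 5467--5492.

\bibitem{CV1} H. Chen, L. V\'eron, \textit{Semilinear fractional elliptic equations involving measures}. J. Differential Equations \textbf{257} (2014), 1457--1486.

\bibitem{ChS} Z.-Q. Chen, R. Song, \textit{Estimates on Green functions and Poisson kernels for symmetric stable processes}. Math. Ann. \textbf{312} (1998), 465--501.

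\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley, E. Topp, \textit{Improved regularity for nonlocal Hamilton--Jacobi equations with superlinear Hamiltonians}. arXiv:2609.16918.

\bibitem{CM} D. Cioranescu, F. Murat, \textit{A strange term coming from nowhere}. In: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{DM} B. Dacorogna, P. Marcellini, \textit{Implicit Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{DP} A. Dall'Aglio, A. Porretta, \textit{Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian}. arXiv:1205.1666.

\bibitem{dBO} M. L. de Borb\'on, P. Ochoa, \textit{A capacity-based condition for existence of solutions to fractional elliptic equations with first-order terms and measures}. arXiv:2004.06057.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., \textit{The Euler equations as a differential inclusion}. Ann. of Math. \textbf{170} (2009), 1417--1436.

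\bibitem{HMV} K. Hansson, V. G. Maz'ya, I. E. Verbitsky, \textit{Criteria of solvability for multidimensional Riccati equations}. Ark. Mat. \textbf{37} (1999), 87--120.

\bibitem{HW} L. I. Hedberg, T. H. Wolff, \textit{Thin sets in nonlinear potential theory}. Ann. Inst. Fourier \textbf{33} (1983), no. 4, 161--187.

\bibitem{L} P.-L. Lions, \textit{R\'esolution de probl\`emes elliptiques quasilin\'eaires}. Arch. Rational Mech. Anal. \textbf{74} (1980), 335--353.

\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, \textit{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}. Ark. Mat. \textbf{33} (1995), 81--115.

\bibitem{RS} X. Ros-Oton, J. Serra, \textit{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}. J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\end{thebibliography}
\end{document}
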